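# A short self-contained proof of Koldobsky's theorem on isometries of $L^p$-spaces of solutions of second-order equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koldobsky classified the isometric embeddings between $L^p$-spaces of solutions of nondegenerate second-order equations with constant coefficients, for $p$ not an even integer. His proof relies on the Plotkin–Hardin extension theorem, Lamperti's theorem, and Liouville's theorem for $C^2$ conformal maps. We give a short proof of his main theorem ($n\ge3$) that invokes none of these. It covers every signature and all first-order terms. We also treat his companion statement for $n=2$, and show by an example that it needs an additional hypothesis.

## 1. The theorem

Throughout, $n\ge2$ and $p>0$ is not an even integer. The sets $E_1,E_2\subset\mathbb R^n$ are bounded domains, with $\operatorname{int}\overline{E_1}=E_1$. Let $A,B$ be invertible real symmetric matrices, let $a,b\in\mathbb R^n$, and put
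$$D_A=\sum A_{ij}\partial_i\partial_j+a\cdot\nabla,\qquad D_B=\sum B_{ij}\partial_i\partial_j+b\cdot\nabla .$$
Consider the real spaces
$$X=\{f\in C^2(E_1)\cap L^p(E_1):D_Af=0\},\qquad Y=\{g\in C^2(E_2)\cap L^p(E_2):D_Bg=0\}.$$
An *isometry* is a linear map preserving $\|\cdot\|_p$. It need not be onto.

Write $\langle x,y\rangle=x^{\mathsf T}B^{-1}y$ and $q(x)=\langle x,x\rangle$. For $v\in\mathbb R^n$ put
$$Q_v(x)=1+2\langle v,x\rangle+q(v)q(x),\qquad K_v(x)=\frac{x+q(x)v}{Q_v(x)} .$$
Thus $K_0$ is the identity. Off the cone $q=0$ we have $K_v(x)=\iota(\iota(x)+v)$, where $\iota(x)=x/q(x)$ is the inversion.

The derivative $\iota'(x)$ is $1/q(x)$ times a $q$-reflection, and $q(\iota(x)+v)=Q_v(x)/q(x)$. By the chain rule and continuity, $K_v'$ is $1/Q_v$ times a $q$-orthogonal map wherever $Q_v\neq0$. Also, $K_v$ is injective there, since it is a local diffeomorphism that is injective on a dense open set.

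**Theorem 1.** *Let $n\ge3$. The isometries $T:X\to Y$ are exactly the maps*
$$Tf=\pm|\det\tau'|^{1/p}\,f\circ\tau, \tag{1}$$
*where $\tau$ maps $E_2$ onto a subset of $E_1$ of full measure and has the form*
$$\tau(x)=y_0+LK_v(x-x_0),\qquad LBL^{\mathsf T}=\lambda_0A,\quad Lb=\lambda_0a,\quad\lambda_0\ne0. \tag{2}$$
*Here $Q_v(x-x_0)>0$ on $E_2$, and $v=0$ (so that $\tau$ is affine) unless $a=b=0$ and $p=2n/(n-2)$.*

This is Theorem 1 of Koldobsky [K] in coordinate-free form. Section 3 translates it into his notation and records three small corrections that the printed statement requires.

### Previous work

Plotkin [P1] treated the Laplacian. His result was extended to elliptic operators (see the introduction of [K]) and then, in [K], to all signatures. I know of no other proof of the general theorem.

The proof in [K] has four stages:

1. It extends $T$ to all of $L^p(E_1)$ by the Plotkin–Hardin theorem [P2, Ha].
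2. It obtains an algebra homomorphism from Lamperti's theorem [L], and converts this into a point map $\tau$.
3. It shows that $\tau$ is conformal and applies Liouville's theorem for $C^2$ maps.
4. It substitutes inversions into the equations to see when they are allowed.

### What is new

The simplification comes from computing the weight $T1$ in closed form *before* classifying $\tau$. The resulting formula, (8) below, does four jobs:

- It gives $\tau$ a third derivative, so that one differentiation determines $\tau$ in any signature. No regularity theory for conformal maps is needed.
- It shows that $T1$ has no zeros.
- It yields the exceptional exponent and the conditions on $a,b$ from one scalar identity.
- It reduces the converse to a one-line calculation.

The map $\tau$ is read off from the images of $n+1$ explicit solutions, and $T$ is never extended. The proof also avoids an unjustified step in [K, Theorem 3], which changes variables before $\tau$ is known to be injective. Section 4 shows that this step really fails when $n=2$.

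Several ingredients are known, although all are proved here. Step 1 begins with the equimeasurability principle of Plotkin and Rudin [P2, R]. Building a point map from it is familiar for holomorphic functions; see [DWZZ]. The exponential test functions, and the case $n=2$ of (8), come from [K]. For the Laplacian, (6) and (8) appear in [HLLZ], where Liouville's theorem is cited. Step 3 is a variant of Nevanlinna's proof of Liouville's theorem [N].

Besides calculus and the uniqueness theorem for Fourier transforms of measures, we use three textbook facts.

- **(F1)** On $\mathbb R\setminus\{0\}$, the Fourier transform of the distribution $|t|^p$ is $w(\xi)=-2\Gamma(p+1)\sin(\pi p/2)\,|\xi|^{-p-1}$ [GS]. For our $p$ it has no zeros.
- **(F2)** If $\tau$ is $C^1$ near a closed ball $Z$, then $|\tau(Z)|\le\int_Z|\det\tau'|$, where $|\tau(Z)|$ is Lebesgue measure.
- **(F3)** A complex polynomial without repeated factors divides every polynomial that vanishes on its zero set.

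## 2. Proof of Theorem 1

Let $T$ be an isometry. Put $F=T1$, let $\Omega=\{F\ne0\}$, and let $d\nu=|F|^p\,dx$ on $\Omega$. The set $\Omega$ is open and nonempty. Steps 1 and 2 hold for all $n\ge2$.

### Step 1. The point map

Write $Sf=Tf/F$ on $\Omega$. Given $\varphi\in C_c^\infty(\mathbb R\setminus\{0\})$, let $k(t)=\int e^{i\xi t}\varphi(\xi)w(\xi)^{-1}d\xi$. This is a Schwartz function with $\int k=0$, and by (F1),
$$\int|u-t|^pk(t)\,dt=\int e^{i\xi u}\varphi(\xi)\,d\xi\qquad(u\in\mathbb R).$$
Integrate the identity $\int_{E_2}|Tf-tF|^p=\int_{E_1}|f-t|^p$ against $k(t)\,dt$ and apply Fubini's theorem. The set $\{F=0\}$ contributes nothing, because $\int k=0$. We obtain
$$\int\varphi(\xi)\Big[\int_\Omega e^{i\xi Sf}d\nu-\int_{E_1}e^{i\xi f}dy\Big]d\xi=0 .$$
The bracket is continuous in $\xi$ and $\varphi$ is arbitrary, so the bracket vanishes at $\xi=1$. Apply this to all linear combinations of $f_1,\dots,f_r\in X$. By Fourier uniqueness, $(Sf_1,\dots,Sf_r)$ has the same distribution under $\nu$ as $(f_1,\dots,f_r)$ has under Lebesgue measure on $E_1$.

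Choose linear coordinates $y$ in which $A$ is diagonal. Put $h_j(y)=y_j$ if $a_j=0$, and $h_j(y)=\exp(-a_jy_j/A_{jj})$ otherwise. Then $h_j\in X$, and $h=(h_1,\dots,h_n)$ is a diffeomorphism of $\mathbb R^n$ onto an open set.

The map $Sh$ takes values in the compact set $h(\overline{E_1})$ almost everywhere, hence everywhere by continuity. So
$$\tau=h^{-1}\circ Sh:\Omega\to\overline{E_1}$$
is a $C^2$ map. For each $f\in X$, the pair $(\tau,Sf)$ is distributed like $(y,f(y))$. Therefore $Sf=f\circ\tau$ almost everywhere, and
$$\nu(\tau^{-1}(Z))=|Z\cap E_1|\qquad\text{for all Borel sets }Z. \tag{3}$$

For a closed ball $Z\subset\Omega$, (3) and (F2) give $\int_Z|F|^p\le|\tau(Z)|\le\int_Z|\det\tau'|$. Hence $|\det\tau'|\ge|F|^p>0$. So $\tau$ is an open map and $\tau(\Omega)\subset\operatorname{int}\overline{E_1}=E_1$. By (3), $\tau(\Omega)$ has full measure in $E_1$. By continuity,
$$Tf=F\cdot f\circ\tau\qquad\text{everywhere on }\Omega. \tag{4}$$

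### Step 2. The weight

Put $J=\tau'$. By the chain rule,
$$D_B(F\cdot f\circ\tau)=F\operatorname{tr}\big(JBJ^{\mathsf T}f''(\tau)\big)+(FD_B\tau+2JB\nabla F)\cdot\nabla f(\tau)+(D_BF)f(\tau). \tag{5}$$
Here $D_BF=0$. If $s\in\mathbb C^n$ is a zero of $P(s)=s^{\mathsf T}As+a\cdot s$, the real and imaginary parts of $e^{s\cdot y}$ lie in $X$. So at each point of $\Omega$ the polynomial
$$s^{\mathsf T}JBJ^{\mathsf T}s+(D_B\tau+2JB\nabla\log|F|)\cdot s$$
vanishes on the zeros of $P$. Since $A$ has rank at least $2$, $P$ has no repeated factor. By (F3),
$$JBJ^{\mathsf T}=\lambda A,\qquad D_B\tau+2JB\nabla\log|F|=\lambda a \tag{6}$$
for a function $\lambda$ on $\Omega$. The first equation shows that $\lambda$ is real, $C^1$ and nowhere zero.

*Normalization.* Fix $x_0\in\Omega$ and let $U$ be its component in $\Omega$. Put $y_0=\tau(x_0)$, $L=J(x_0)$ and $\lambda_0=\lambda(x_0)$. Affine changes of variables act isometrically on our spaces, once the constant factor $|\det|^{1/p}$ is included.

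Use $x-x_0$ and $L^{-1}(y-y_0)$ as new variables, and multiply $D_A$ by $\lambda_0$. This replaces $A$ by $\lambda_0L^{-1}AL^{-\mathsf T}=B$, and $a$ by $\lambda_0L^{-1}a$. After a further linear change, the same in both domains, we have
$$A=B=(g_{ij})=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_n),\quad\varepsilon_i=\pm1,\qquad\tau(0)=0,\quad J(0)=I,\quad\lambda(0)=1 .$$
Conclusion (2) now reads: $\tau=K_v$ and $a=b$.

On $U$ write $\lambda=\rho^{-2}$ with $\rho>0$. Subscripts on $\tau,\rho,V$ will denote partial derivatives. The first equation of (6) is equivalent to $\langle\tau_i,\tau_j\rangle=\rho^{-2}g_{ij}$. Differentiating this and permuting the indices gives
$$\langle\tau_{ij},\tau_k\rangle=\rho^{-3}(\rho_kg_{ij}-\rho_ig_{jk}-\rho_jg_{ik}).$$
Since the vectors $\tau_k$ form a basis, this says
$$\rho\tau_{ij}+\rho_i\tau_j+\rho_j\tau_i=g_{ij}V,\qquad V:=\sum_k\varepsilon_k\rho_k\tau_k=JB\nabla\rho. \tag{7}$$

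Set $j=i$, multiply by $\varepsilon_i$ and sum. This gives $D_B\tau=(n-2)JB\nabla\log\rho+Jb$. Also $\lambda a=JBJ^{\mathsf T}B^{-1}a$. Cancelling $JB$ turns the second equation of (6) into
$$\nabla\big((n-2)\log\rho+2\log|F|\big)=J^{\mathsf T}B^{-1}a-B^{-1}b .$$
Thus, given the first equation of (6), the second is *equivalent* to
$$\boxed{\,F^2=C\rho^{2-n}\exp\big(\langle a,\tau\rangle-\langle b,x\rangle\big)\,} \tag{8}$$
on $U$, for a constant $C>0$.

### Step 3. The map is $K_v$

Now let $n\ge3$. Since $F$ and $\tau$ are $C^2$, (8) shows that $\rho$ is $C^2$. Then (7) shows that $\tau$ is $C^3$.

Differentiate (7) in $x_k$ and add $\rho_{ij}\tau_k$ to both sides. The left side becomes symmetric in $i,j,k$, so
$$\rho_{ij}\tau_k+g_{ij}V_k=\rho_{ik}\tau_j+g_{ik}V_j .$$
Taking $i,j,k$ distinct gives $\rho_{ij}=0$ for $i\ne j$. Taking $i=j\ne k$ then gives $V_k=-\varepsilon_i\rho_{ii}\tau_k$.

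As $n\ge3$, the function $2\kappa:=\varepsilon_i\rho_{ii}$ does not depend on $i$. For each $i$, the function $\rho_i$ depends locally on $x_i$ alone, and hence so does $\kappa$. So $\kappa$ is constant. With $v=\frac12B\nabla\rho(0)$ we get
$$\rho=1+2\langle v,x\rangle+\kappa q(x),\qquad V=2v-2\kappa\tau .$$
Now (7) reads $(\rho\tau)_{ij}=2g_{ij}v$, and therefore $\rho\tau=x+q(x)v$.

To find $\kappa$, multiply (7) by $\varepsilon_i\rho_i$ and sum over $i$. At the origin this gives $\sum_i\varepsilon_i\rho_i\tau_{ij}=-4q(v)\tau_j$. Differentiating the definition of $V$ at the origin then gives $-2\kappa=2\kappa-4q(v)$. So $\kappa=q(v)$, that is,
$$\rho=Q_v,\qquad\tau=K_v\qquad\text{on }U.$$

### Step 4. The exponent and the first-order terms

The functions $\rho$, $\tau$ and $x$ are bounded on $U$. By (8), $|F|$ is bounded away from zero on $U$. But $F$ would vanish at any boundary point of $U$ in $E_2$. Since $E_2$ is connected, $U=E_2$.

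As $K_v$ is injective, (3) and a change of variables give $|F|^p=|\det\tau'|=Q_v^{-n}$. Together with (4), this proves (1). Substituting in (8), and setting $x=0$ to see that $C=1$, we obtain
$$\Big(n-2-\frac{2n}{p}\Big)\log Q_v(x)=\langle a,K_v(x)\rangle-\langle b,x\rangle. \tag{9}$$
If $v=0$, this says that $a=b$.

Suppose $v\ne0$, and restrict (9) to a line through $0$ on which $Q_v$ is not constant. The right side is a rational function. The logarithm of a nonconstant polynomial is not, because its derivative has a simple pole in $\mathbb C$. Hence $p=2n/(n-2)$, and (9) becomes
$$\langle a,x\rangle+\langle a,v\rangle q(x)=Q_v(x)\langle b,x\rangle .$$
The linear terms give $a=b$. The quadratic terms give $\langle a,v\rangle q(x)=2\langle v,x\rangle\langle b,x\rangle$. The form $q$ has rank $n\ge3$, while the right side has rank at most $2$. So both sides vanish, and $a=b=0$.

### Step 5. The converse

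Let $\tau$ be as in the theorem. It is injective, so (1) preserves norms by a change of variables. It remains to check that $D_BTf=0$. Normalize as before, so that $A=B$, $a=b$ and $\tau=K_v$. If $v=0$ there is nothing to prove.

Otherwise $a=b=0$, and the weight in (1) is $F=\pm\rho^{1-n/2}$ with $\rho=Q_v$. The first equation of (6) holds with $\lambda=\rho^{-2}$. Since (8) holds, so does the second. Finally, $D_B\rho=2nq(v)$ and $\sum\varepsilon_i\rho_i^2=4q(v)\rho$, so
$$D_B\rho^{1-n/2}=\big(1-\tfrac n2\big)\rho^{-1-n/2}\Big(\rho D_B\rho-\tfrac n2\sum\varepsilon_i\rho_i^2\Big)=0 .$$
By (5), $D_BTf=\lambda F\cdot(D_Af)\circ\tau=0$. ∎

## 3. The statement as printed in [K]

Let $I_\ell$ be the diagonal matrix with $\ell$ entries $1$ followed by $n-\ell$ entries $-1$. Choose $M,N$ with $MAM^{\mathsf T}=I_\ell$ and $NBN^{\mathsf T}=I_m$. The map called $\tau$ in [K] is our $M\tau N^{-1}:NE_2\to ME_1$. With $\tilde L=MLN^{-1}$, the conditions in (2) become
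$$\tilde LI_m\tilde L^{\mathsf T}=\lambda_0I_\ell,\qquad\tilde LNb=\lambda_0Ma,\qquad\text{where }|\lambda_0|=|\det\tilde L|^{2/n}.$$

Suppose $\lambda_0>0$. The first condition says that $\ell=m$ and that $\tilde L$ is an $\ell$-similarity. The second is the condition in part (iii) of [K, Theorem 1]. It also forces $a$ and $b$ to vanish together, as in part (i).

For part (ii), let $q(x_0)\neq0$, put $v=\iota(x_0)$, and let $R$ be the $q$-reflection along $v$. Expanding the definition of $K_v$ gives
$$\iota(x)=v+q(v)RK_v(x-x_0),\qquad Q_v(x-x_0)=q(x)/q(x_0).$$
So the maps (2) with $q(v)\ne0$ are precisely the compositions of an inversion and a similarity. Finally, (1) is the formula for $T$ given in [K].

The printed statement needs three corrections, all incorporated in Theorem 1.

1. For the substitution $y\mapsto My$, the diagonalization must read $MAM^{\mathsf T}=I_\ell$, rather than $M^{\mathsf T}AM=I_\ell$.
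2. The case $\lambda_0<0$, in which $\ell=n-m$, is omitted in [K]. It does occur, since $D_A$ and $-D_A$ have the same solutions.
3. In indefinite signature one can have $v\ne0$ and $q(v)=0$. Then $K_v$ has Jacobian $(1+2\langle v,x\rangle)^{-n}$, so it requires two inversions rather than one. That Liouville's theorem must be modified for indefinite forms goes back to Haantjes [H].

## 4. The plane

This section is not needed for Theorem 1. It concerns the companion statement [K, Theorem 2].

**Theorem 2.** *Let $n=2$. Every isometry $X\to Y$ has the form (4) with $\Omega=E_2$. If an isometry exists, the numbers $a^{\mathsf T}A^{-1}a$ and $b^{\mathsf T}B^{-1}b$ are both zero or both nonzero.*

*(a) If they are nonzero, the isometries are exactly those described in Theorem 1 with $v=0$.*

*(b) If $a=b=0$, the same description gives exactly the isometries with injective $\tau$.*

*(c) In the remaining case, the isometries with injective $\tau$ are exactly the maps (1) where $\tau$ maps $E_2$ onto a full-measure subset of $E_1$ and has the following form. After affine changes of variables and a rescaling of $D_A$, we have $A=B$ and $q(x)=2x_1x_2$, and $\tau=(u_1,u_2)$ is given by*
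$$\int_0^{u_j}e^{-\alpha_jt}dt=\int_0^{x_j}e^{-\beta_jt}dt\quad(j=1,2),\qquad\alpha=\tfrac p2B^{-1}a,\quad\beta=\tfrac p2B^{-1}b. \tag{10}$$

Formula (10) takes the place of the eight families listed in [K].

*Proof.* Normalize as in Step 2. The factor $\rho^{2-n}$ in (8) is now $1$, so $U=E_2$ as in Step 4. By (7), $\sum\varepsilon_i\tau_{ii}=0$. Hence (8) gives
$$\frac{D_BF}{F}=\tfrac14(J^{\mathsf T}B^{-1}a-B^{-1}b)^{\mathsf T}B\,(J^{\mathsf T}B^{-1}a+B^{-1}b)=\tfrac14\big(\lambda q(a)-q(b)\big). \tag{11}$$
So $q(a)$ and $q(b)$ vanish together. If they are nonzero, then $\lambda\equiv1$, and $\tau$ is the identity by (7). Then $|F|=1$ by (3), and $a=b$ by (8).

Suppose they vanish and $\tau$ is injective. By (3) and (8),
$$\lambda=|\det J|=|F|^p=e^{\alpha\cdot\tau-\beta\cdot x}.$$
If $a=b=0$, then again $\lambda\equiv1$ and $\tau$ is the identity.

Otherwise $q$ is indefinite, and we take coordinates with $q=2x_1x_2$. The matrix $J$ permutes the two null directions and $J(0)=I$, so $J$ is diagonal with positive entries throughout $E_2$. The two functions $e^{\beta_jx_j-\alpha_ju_j}\partial_ju_j$ have product $1$, and the $j$-th depends locally on $x_j$ alone. So both are constant, and equal to their value $1$ at the origin. This gives (10).

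The converses follow as in Step 5, with (11) supplying $D_BF=0$. ∎

In [K, Theorem 2(ii)], conclusion (b) is asserted without injectivity. That assertion is false.

**Proposition 3.** *There are an annulus $E_1$ and a bounded planar domain $E_2$, not similar even up to null sets, such that for every $p>0$ the harmonic $L^p$-space of $E_1$ embeds isometrically in that of $E_2$.*

*Proof.* We wrap a notched spiral around the annulus infinitely often, choosing the notches so that area is pushed forward to a constant multiple of area.

Let $r=2^{-1/4}$ and define $\delta>0$ by $e^{-4\pi\delta}=r$. For $0<\theta<2\pi$ put $d(\theta)=(1-r)^{-1}-5e^{2\delta\theta}$. Then $0.3<d<1.3$, so there are binary expansions
$$d(\theta)=\sum_{j\ge0}2^{-j}d_j(\theta),\qquad\sqrt2\,d(\theta)=\sum_{j\ge0}2^{-j}\tilde d_j(\theta).$$
Since $d$ is monotone, each digit is a step function of $\theta$ with finitely many steps.

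From the half-strip $\{s+it:0<s<2\delta,\ t>0\}$ remove, for each $j\ge0$, the closures of the sets
$$\{s\le\delta,\ t=\theta+8\pi j,\ d_j(\theta)=1\},\qquad\{s\ge\delta,\ t=\theta+8\pi j+4\pi,\ \tilde d_j(\theta)=1\}.$$
These form a locally finite family of rectangular notches, each reaching halfway across the strip. Left and right notches are at least $2\pi$ apart. So the remaining set $G$ is open and connected. By construction, for almost all $(s,\theta)\in(0,2\delta)\times(0,2\pi)$,
$$\sum_{k\ge0}r^k\,\mathbf 1_G\big(s+i(\theta+2\pi k)\big)=\frac1{1-r}-d(\theta)=5e^{2\delta\theta}. \tag{12}$$

The function $\sigma(\zeta)=e^{(1+i\delta)\zeta}$ is bounded on the half-strip. It is also injective there, since its period has real part $2\pi\delta/(1+\delta^2)>2\delta$. Put
$$E_2=\sigma(G),\qquad E_1=\{1<|z|<e^{2\delta}\},\qquad\tau=\exp\circ\,\sigma^{-1}.$$
Since $|\sigma'|^2=(1+\delta^2)e^{2s-2\delta t}$, (12) gives
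$$\int_{E_2}|f\circ\tau|^p=(1+\delta^2)\iint_G|f(e^{s+it})|^pe^{2s-2\delta t}\,ds\,dt=5(1+\delta^2)\int_{E_1}|f|^p .$$
The map $\tau$ is holomorphic, so a constant multiple of $f\mapsto f\circ\tau$ is the required isometry.

Finally, $0\in\overline{E_2}$, and $E_2$ meets each circle about $0$ within an arc of angle $2(1+\delta^2)<\pi$. So its upper density at $0$ is less than $1/2$. An annulus has density at least $1/2$ at every point of its closure. ∎
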